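\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\title[Networks for the weak topology of function spaces]{Networks for the weak topology of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_c(X)$ be the space of continuous real functions on a Tychonoff space $X$ with the compact-open topology. We prove that $C_c(X)$ is an $\aleph$-space in its weak topology if and only if it is an $\aleph_0$-space in that topology if and only if $X$ is a countable $\aleph_0$-space. This was conjectured by Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski, who settled the case of Fr\'echet spaces $C_c(X)$. The same spaces $X$ are characterized by each of three weaker properties of the weak topology: $k$-semistratifiability, $k^*$-metrizability and countable $cs^*$-character. A point-countable $k$-network for the weak topology still forces $X$ to be countable, but we show by a ZFC example that it does not force $X$ to be an $\aleph_0$-space. We also describe all weakly $\aleph$-spaces and weakly $\aleph_0$-spaces of the form $C_c(X,E)$, where $E$ is an arbitrary locally convex space.
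\end{abstract}

\maketitle

\section{Introduction}

The weak topology of a locally convex space (lcs) is seldom metrizable, but it often has a good network. A family $\Nn$ of subsets of a topological space $Z$ is a \emph{$k$-network} if every compact subset of an open set $U$ is covered by finitely many members of $\Nn$ contained in $U$. Regular spaces with a countable $k$-network are the \emph{$\aleph_0$-spaces} of Michael \cite{Mich}, and those with a $\sigma$-locally finite $k$-network are the \emph{$\aleph$-spaces} of O'Meara \cite{OMe}. For an lcs $E$ we put $E_w:=(E,\sigma(E,E'))$, and we call $E$ a \emph{weakly $\aleph$-space} (a \emph{weakly $\aleph_0$-space}) if $E_w$ is an $\aleph$-space (an $\aleph_0$-space).

Let $X$ be a Tychonoff space. We write $C_c(X)$ and $C_p(X)$ for the space $C(X)$ of continuous real functions with the compact-open and the pointwise topology. By a theorem of Corson (see \cite[Proposition 10.8]{Mich}), for compact $X$ the space $C_c(X)$ is a weakly $\aleph_0$-space exactly when $X$ is countable. The main result of Gabriyelyan, K\c{a}kol, Kubi\'s and Marciszewski \cite[Theorem 1.1]{GKKM} gives the same answer for weakly $\aleph$-spaces and weakly $\aleph_0$-spaces whenever $C_c(X)$ is a Fr\'echet space. They also proved that $C_c(X)$ is a weakly $\aleph_0$-space for each countable $\aleph_0$-space $X$ \cite[Theorem 7.2]{GKKM}, and they conjectured that no other $X$ makes $C_c(X)$ a weakly $\aleph$-space \cite[Conjecture 7.3]{GKKM}. Even the countability of $X$ was left open \cite[Question 6.9]{GKKM}.

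Our main theorem proves the conjecture. It also shows that much less than the $\aleph$-property is needed: conditions (iii)--(v), defined in Section \ref{sDef}, are standard weakenings of (ii).

\begin{theorem}\label{tMain}
For every Tychonoff space $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $C_c(X)_w$ is an $\aleph_0$-space;
\item[{\rm (ii)}] $C_c(X)_w$ is an $\aleph$-space;
\item[{\rm (iii)}] $C_c(X)_w$ is $k$-semistratifiable;
\item[{\rm (iv)}] $C_c(X)_w$ has a $\sigma$-compact-finite $k$-network;
\item[{\rm (v)}] $C_c(X)_w$ has countable $cs^*$-character;
\item[{\rm (vi)}] $X$ is a countable $\aleph_0$-space.
\end{enumerate}
\end{theorem}

The proof in \cite{GKKM} goes through subspaces isomorphic to $\ell_1$ and the density condition for Fr\'echet spaces. Banach space methods also underlie the results of \cite{BBK} and \cite{GKZ} on properties (iv) and (v); in particular, for compact $X$ the equivalence of (v) and (vi) can be deduced from \cite{GKZ}. We test the weak topology directly on suitable sequences of functions, so neither metrizability nor completeness of $C_c(X)$ plays a role. For the countability of $X$ this works for a whole range of topologies.

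\begin{theorem}\label{tCount}
Let $\tau$ be a topology on $C(X)$ lying between the pointwise topology and the weak topology of $C_c(X)$. If $(C(X),\tau)$ is $k$-semistratifiable, or has a point-countable $k$-network, or has countable $cs^*$-character, then $X$ is countable.
\end{theorem}

The closest earlier result is due to Sakai \cite{Sak}: $X$ is countable whenever $C_p(X)$ has countable $cs^*$-character, and hence whenever $C_p(X)$ is an $\aleph$-space. For stratifiable $C_p(X)$ see \cite{Gar}.

Next we pass to the space $C_c(X,E)$ of continuous maps into an lcs $E$, again with the compact-open topology.

\begin{theorem}\label{tVector}
Let $X$ be a nonempty Tychonoff space and let $E\neq\{0\}$ be an lcs. Then $C_c(X,E)_w$ is an $\aleph_0$-space (is an $\aleph$-space, has countable $cs^*$-character) if and only if $X$ is a countable $\aleph_0$-space and $E_w$ has the same property.
\end{theorem}

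Theorem \ref{tMain} fails for the next natural weakenings of (iii) and (iv). The space $C[0,1]_w$ has a countable network, so it is semistratifiable; thus the letter $k$ cannot be dropped from (iii). For (iv) we prove the following.

\begin{theorem}\label{tExample}
There is a countable Tychonoff space $X$ which is not an $\aleph_0$-space and such that $C_c(X)_w$ has a point-countable $k$-network.
\end{theorem}

By Theorem \ref{tMain}, this $C_c(X)$ is not a weakly $\aleph$-space. So the question from the introduction of \cite{GKKM}, whether countability of $X$ alone suffices, has a negative answer.

\section{Some definitions and known facts}\label{sDef}

All vector spaces are real, every lcs is Hausdorff, and $X$ is a nonempty Tychonoff space. The characteristic function of a set $V$ is denoted by $\chi_V$.

A family $\Nn$ of subsets of a space $Z$ is a \emph{$wcs^*$-network at $z\in Z$} if for each sequence $z_n\to z$ and each neighborhood $W$ of $z$ there is $N\in\Nn$ such that $N\subset W$ and $z_n\in N$ for infinitely many $n$. If one can also have $z\in N$, then $\Nn$ is a \emph{$cs^*$-network at $z$}. The space $Z$ has \emph{countable $cs^*$-character} if it has a countable $cs^*$-network at each point. A $k$-network is a $wcs^*$-network at each point.

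A family is \emph{compact-finite} if each compact set meets only finitely many of its members. The regular spaces with a $\sigma$-compact-finite $k$-network are exactly the regular $k^*$-metrizable spaces \cite{BBK}.

A space $Z$ is \emph{$k$-semistratifiable} \cite{Lut} if to each open set $U$ one can assign closed sets $U_1\subset U_2\subset\dots\subset U$ so that $U\subset V$ implies $U_n\subset V_n$, and every compact subset of $U$ lies in some $U_n$.

Every $\aleph$-space has all these properties. Indeed, by regularity it has a $k$-network $\bigcup_n\PP_n$, where the $\PP_n$ are increasing locally finite families of closed sets. Each $\PP_n$ is compact-finite; the members containing a point $z$ form a countable $cs^*$-network at $z$; and one can take $U_n=\bigcup\{P\in\PP_n:P\subset U\}$.

By a \emph{measure} on $X$ we mean a finite positive Radon measure with compact support. The dual of $C_c(X)$ consists of the differences of measures \cite[7.6.5]{Jar}. Together with the dominated convergence theorem and the uniform boundedness principle this gives (i) and (ii) below. Item (iii) can be found in \cite[8.5.4, 19.7.6]{Sem}, and (iv) is the countable case of Singer's representation theorem, see \cite{Hen}.

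\begin{fact}\label{f1}
\begin{enumerate}
\item[{\rm (i)}] Each weak neighborhood of $f\in C_c(X)$ contains the set $\{h:\int|h-f|\,d\nu<1\}$ for some measure $\nu$.
\item[{\rm (ii)}] A sequence in $C_c(X)$ converges weakly to $h\in C(X)$ if and only if it converges to $h$ pointwise and is uniformly bounded on each compact set.
\item[{\rm (iii)}] A non-scattered compact space can be mapped continuously onto $[0,1]$. A Radon measure on a scattered compact space is concentrated on a countable set.
\item[{\rm (iv)}] If $K$ is a countable compact space and $Y$ is a Banach space, then each $\Lambda\in C(K,Y)'$ has the form $\Lambda(f)=\sum_{x\in K}\phi_x(f(x))$, where $\phi_x\in Y'$ and $\sum_{x\in K}\|\phi_x\|<\infty$.
\end{enumerate}
\end{fact}

The next two lemmas are standard (for the first see \cite{LY}); we include the proofs.

\begin{lemma}\label{lG}
If $Z$ is a $k$-semistratifiable $T_1$-space, then there are open neighborhoods $g(n,z)$ of the points $z\in Z$, $n\in\NN$, such that $y_n\in g(n,z_n)$ and $y_n\to y$ imply $z_n\to y$.
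\end{lemma}

\begin{proof}
Put $g(n,z):=Z\setminus(Z\setminus\{z\})_n$. Let $U$ be an open neighborhood of $y$. A tail of $(y_n)$ together with $y$ is a compact subset of $U$, so $y_n\in U_n$ for all large $n$. For such $n$ we have $z_n\in U$, since otherwise $y_n\in U_n\subset(Z\setminus\{z_n\})_n$.
\end{proof}

\begin{lemma}\label{lBaire}
Let $p$ be a continuous seminorm on an lcs $L$, and let $\Nn$ be a countable family of subsets of $L$ such that each weak neighborhood of zero contains a member of $\Nn$. Then $p$ is bounded on some member of $\Nn$.
\end{lemma}

\begin{proof}
Let $L'_p\subset L'$ be the Banach space dual to $(L,p)$. The sets
\[
N^\circ:=\{\phi\in L'_p:|\phi|\le1\text{ on }N\},\qquad N\in\Nn,
\]
are closed and absolutely convex, and they cover $L'_p$. By the Baire theorem some $N^\circ$ contains a ball of radius $1/m$ about zero. By the Hahn--Banach theorem $p\le m$ on $N$.
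\end{proof}

Call a countable set $H$ of bounded continuous functions on $X$ \emph{admissible} if it contains $1$ and is closed under rational linear combinations, $\max$ and $\min$. Any countable set of bounded continuous functions lies in an admissible one. We denote by $\pi_H$ the map $x\mapsto(h(x))_{h\in H}$ from $X$ into the metrizable space $\RR^H$.

\begin{lemma}\label{lAdm}
\begin{enumerate}
\item[{\rm (i)}] Let $H$ be admissible, $a\in X$, and let $G$ be a neighborhood of $\pi_H(a)$. Then there is $f\in H$ such that $0\le f\le1$, $f(a)=1$ and $f=0$ outside $\pi_H^{-1}(G)$.
\item[{\rm (ii)}] Let a countable set $A(S)\subset X$ be given for each finite $S\subset C(X)$. Then some admissible $H$ separates the points of the countable set
\[
A:=\bigcup\{A(S):S\subset H\text{ is finite}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $h_1,\dots,h_s\in H$ and a rational $r>0$ such that $\pi_H(x)\in G$ whenever $\max_i|h_i(x)-h_i(a)|<3r$. Take rationals $q_i$ with $|h_i(a)-q_i|<r$, and put
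\[
f:=\min\bigl\{1,\max\{0,\,2-r^{-1}\max_i|h_i-q_i|\}\bigr\}.
\]

(ii) Start with any admissible $H_1$. Let $H_{n+1}\supset H_n$ be an admissible set separating the points of $\bigcup\{A(S):S\subset H_n\text{ is finite}\}$. Then $H:=\bigcup_nH_n$ is as required.
\end{proof}

\section{Some conditions forcing $X$ to be countable}

In this section we prove Theorem \ref{tCount}. Throughout, $\tau$ is a topology between the pointwise topology and the weak topology of $C_c(X)$.

Suppose first that $(C(X),\tau)$ is $k$-semistratifiable. By Lemma \ref{lG} and Fact \ref{f1}(i) there are measures $\nu(n,f)$, for $n\in\NN$ and $f\in C(X)$, with the following property:
\begin{equation}\label{eS}
\begin{gathered}
\text{if $h_n\to h$ weakly and $\textstyle\int|h_n-f_n|\,d\nu(n,f_n)<1$ for all $n$,}\\
\text{then $f_n\to h$ in $\tau$.}
\end{gathered}
\end{equation}
The key observation is that these measures detect discontinuous pointwise limits.

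\begin{lemma}\label{lKey}
Assume \eqref{eS}. Let $(u_k)$ be a uniformly bounded sequence in $C(X)$ converging pointwise to a function $u$, and let $h\in C(X)$. If $u=h$ almost everywhere with respect to each of the measures $\nu(n,u_k)$, $n,k\in\NN$, then $u=h$ everywhere.
\end{lemma}

\begin{proof}
By the dominated convergence theorem we can choose inductively $k_1<k_2<\dots$ such that
\[
\int|h-u_{k_{n+1}}|\,d\nu(n,u_{k_n})<1,\qquad n\in\NN.
\]
Put $f_n:=u_{k_n}$ and $h_n:=h+u_{k_n}-u_{k_{n+1}}$. Then $h_n\to h$ weakly by Fact \ref{f1}(ii), and $h_n-f_n=h-u_{k_{n+1}}$. So \eqref{eS} gives $f_n\to h$ in $\tau$, hence pointwise. Thus $u=h$.
\end{proof}

\begin{proposition}\label{pSemiCount}
If $(C(X),\tau)$ is $k$-semistratifiable, then $X$ is countable.
\end{proposition}

\begin{proof}
{\it Step 1. The set $\pi_H(X)$ is countable for each admissible $H$.}

A measure is positive on only countably many fibers of $\pi_H$. So if $\pi_H(X)$ is uncountable, there is a nonempty fiber $Z$ which is null for all the measures $\nu(n,f)$ with $n\in\NN$, $f\in H$. Applying Lemma \ref{lAdm}(i) to a decreasing base at the point $\pi_H(Z)$, we get $u_k\in H$ with $0\le u_k\le1$ and $u_k\to\chi_Z$ pointwise. Lemma \ref{lKey} with $h=0$ yields $\chi_Z=0$, which is absurd.

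{\it Step 2. The space $X$ is countable.}

By Step 1, every bounded continuous function on $X$ has countable range. Continuous functions on compact subsets of $X$ have bounded continuous extensions to $X$. Hence, by Fact \ref{f1}(iii), all compact subsets of $X$ are scattered and every measure on $X$ is concentrated on a countable set. By Lemma \ref{lAdm}(ii) there are an admissible $H$ and a countable $A\subset X$ such that $\pi_H$ is injective on $A$ and all the measures $\nu(n,f)$ with $f\in H$ are concentrated on $A$. We show that $X=A$.

Suppose that $x\in X\setminus A$. At most one point $a_0\in A$ satisfies $\pi_H(a_0)=\pi_H(x)$. Choose a continuous $h\colon X\to[0,1]$ with $h(x)=1$ which vanishes at $a_0$ if this point exists. On the countable set $Y:=\pi_H(X)$ define $\psi\colon Y\to[0,1]$ by $\psi(\pi_H(a)):=h(a)$ for $a\in A$, and $\psi:=0$ elsewhere. The function $u:=\psi\circ\pi_H$ agrees with $h$ on $A$, while $u(x)=0\ne h(x)$.

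Write $Y$ as an increasing union of finite sets $Y_k$. Fix $k$. By Lemma \ref{lAdm}(i) there are $f_y\in H$, $y\in Y_k$, with values in $[0,1]$, nonzero on pairwise disjoint sets, such that $f_y=1$ on $\pi_H^{-1}(y)$. Put $u_k:=\sum_{y\in Y_k}q_yf_y$, where $q_y\in[0,1]$ is rational and $|q_y-\psi(y)|<1/k$. Then $u_k\in H$, $0\le u_k\le1$ and $u_k\to u$ pointwise. Now Lemma \ref{lKey} gives $u=h$, a contradiction.
\end{proof}

The other two cases of Theorem \ref{tCount} are contained in the next proposition. As in the arguments of Michael \cite{Mich} and Sakai \cite{Sak}, we associate to a set of functions the set of points at which all of them are small.

\begin{proposition}\label{pPointCount}
If $(C(X),\tau)$ has a point-countable $wcs^*$-network $\Nn$ at $0$, then $X$ is countable.
\end{proposition}

\begin{proof}
For $N\in\Nn$ put
\[
D(N):=\{x\in X:|f(x)|<1\text{ for all }f\in N\}.
\]
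For a countable $S\subset C(X)$ let $\DD_S$ consist of $X$ and all finite intersections of the sets $D(N)$ with $N\cap S\ne\emptyset$. This family is countable because $\Nn$ is point-countable. For finite $S$ choose a countable set $A(S)$ having infinite intersection with each infinite member of $\DD_S$. Take $H$ and $A$ from Lemma \ref{lAdm}(ii). Then $A\cap D$ is infinite for each infinite $D\in\DD_H$. It suffices to prove that every point of $X$ lies in a finite member of $\DD_H$.

Suppose this fails for $x\in X$. Choose $D_1\supset D_2\supset\dots$ in $\DD_H$, all containing $x$, such that each member of $\DD_H$ containing $x$ contains some $D_n$. The sets $D_n$ are infinite, so we can pick distinct points $a_n\in A\cap D_n$. The points $\pi_H(a_n)$ of the metrizable space $\RR^H$ are distinct as well. Passing to a subsequence, we may assume that they have pairwise disjoint neighborhoods. By Lemma \ref{lAdm}(i) there are $f_n\in H$, nonzero on pairwise disjoint sets, with $0\le f_n\le1$ and $f_n(a_n)=1$.

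By Fact \ref{f1}(ii), $f_n\to0$ weakly, and hence in $\tau$. So some $N\in\Nn$ contained in $\{f:|f(x)|<1\}$ contains $f_n$ for infinitely many $n$. Then $x\in D(N)\in\DD_H$, and therefore $a_n\in D_n\subset D(N)$ for all large $n$. This is impossible when $f_n\in N$, since $f_n(a_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tCount}]
Apply Proposition \ref{pSemiCount} in the first case and Proposition \ref{pPointCount} in the other two.
\end{proof}

\section{Some conditions forcing a countable $X$ to be an $\aleph_0$-space}

In this section $X$ is countable, and hence zero-dimensional. Fix a countable algebra $\AAA$ of clopen sets separating the points of $X$. Every neighborhood of a compact set contains a clopen neighborhood of it, so $k$-networks may be tested on pairs $K\subset U$ with $K$ nonempty compact and $U$ clopen. For such a pair, the compactness of $K$ shows that $K$ is the intersection of the members of $\AAA$ containing it. So we can choose
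\begin{equation}\label{eO}
O_1\supset O_2\supset\dots\ \text{ in $\AAA$ with }\bigcap_nO_n=K,\quad\text{and put }V_n:=O_n\setminus U.
\end{equation}
The sets $V_n$ are clopen and decrease to the empty set. Hence each compact set misses all but finitely many of them.

\begin{proposition}\label{pSemiNet}
If $X$ is countable and $C_c(X)_w$ is $k$-semistratifiable, then $X$ is an $\aleph_0$-space.
\end{proposition}

\begin{proof}
Take measures satisfying \eqref{eS} for the weak topology $\tau$. For each $n\in\NN$ and each clopen $V$ choose a finite set $F(n,V)\subset V$ such that
\begin{equation}\label{eF}
\nu(n,n\chi_V)\bigl(V\setminus F(n,V)\bigr)<1/n.
\end{equation}
For finite $F\subset X$ put
\[
W(n,F):=\bigcup\{V:V\text{ is clopen and }F(n,V)=F\}.
\]
There are only countably many sets $O\setminus W(n,F)$ with $O\in\AAA$, $n\in\NN$ and $F$ finite. We show that they form a $k$-network.

Let $K\subset U$, $O_n$ and $V_n$ be as in \eqref{eO}, and set $F_n:=F(n,V_n)$. Since $V_n\subset W(n,F_n)$, we have $O_n\setminus W(n,F_n)\subset U$. So it remains to find $n$ with $K\cap W(n,F_n)=\emptyset$.

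If there is no such $n$, then for each $n$ there is a clopen set $V'_n$ which meets $K$ and satisfies $F(n,V'_n)=F_n$. Put
\[
f_n:=n\chi_{V'_n},\qquad h_n:=n\chi_{V_n\cap V'_n}.
\]
As $F_n\subset V_n\cap V'_n$, inequality \eqref{eF} gives $\int|h_n-f_n|\,d\nu(n,f_n)<1$. Also $h_n\to0$ in $C_c(X)$, because $h_n$ vanishes outside $V_n$. By \eqref{eS}, $f_n\to0$ weakly. But $\sup_K|f_n|=n$, contrary to Fact \ref{f1}(ii).
\end{proof}

\begin{proposition}\label{pNet}
If $X$ is countable and $C_c(X)_w$ has countable $cs^*$-character or a $\sigma$-compact-finite $k$-network, then $X$ is an $\aleph_0$-space.
\end{proposition}

\begin{proof}
{\it Step 1. There is a countable family $\Nn$ such that, for each weakly null sequence $(f_n)$ of bounded functions, every weak neighborhood of $0$ includes a member of $\Nn$ containing $f_n$ for infinitely many $n$.}

In the first case this is clear. In the second case let $\bigcup_k\Nn_k$ be a $k$-network with each $\Nn_k$ compact-finite. Give $B_m:=\{f\in C(X):|f|\le m\}$ the pointwise topology, which is separable and metrizable. Each point of $B_m$ has a neighborhood in $B_m$ meeting only finitely many members of $\Nn_k$. Otherwise we could choose a convergent sequence in $B_m$ with terms in distinct members of $\Nn_k$; by Fact \ref{f1}(ii) this sequence with its limit would be weakly compact, which is impossible. Since $B_m$ is Lindel\"of, it meets only countably many members of $\Nn_k$. Let $\Nn$ consist of those members of $\bigcup_k\Nn_k$ which meet some $B_m$.

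{\it Step 2.} For $N\in\Nn$ and $m\in\NN$ put
\[
D(N,m):=\{x\in X:|f(x)|\le m\text{ for all }f\in N\}.
\]
Let $\DD$ be the countable family of finite intersections of these sets and members of $\AAA$. We show that $\DD$ is a $k$-network.

Let $K\subset U$, $O_n$ and $V_n$ be as in \eqref{eO}. Choose a decreasing sequence $D_n\in\DD$ such that $K\subset D_n\subset O_n$ and each member of $\DD$ containing $K$ contains some $D_n$. The bounded functions $f_n:=n\chi_{V_n}$ tend to $0$ in $C_c(X)$. Apply Lemma \ref{lBaire} to the seminorm $\sup_K|f|$ and to the family of those $N\in\Nn$ which contain $f_n$ for infinitely many $n$. We obtain such an $N$ and $m\in\NN$ with $K\subset D(N,m)$. Take $n>m$ for which $f_n\in N$ and $D_n\subset D(N,m)$. Then $|f_n|\le m<n$ on $D_n$, so $D_n\cap V_n=\emptyset$. Hence $K\subset D_n\subset U$.
\end{proof}

\section{Proofs of Theorems \ref{tMain} and \ref{tVector}}

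The implication (vi)$\Rightarrow$(i) of Theorem \ref{tMain} is \cite[Theorem 7.2]{GKKM}. We adapt the construction given there to vector-valued functions. The additional ingredient is a substitute for the intervals $[-m,m]$, provided by the following lemma.

\begin{lemma}\label{lBounded}
Let $E$ be an lcs such that $E_w$ has countable $cs^*$-character. Then there is a countable family $\BB$ of subsets of $E$ with the following property. For each continuous seminorm $p$ on $E$ there are $B_1\subset B_2\subset\dots$ in $\BB$ such that $p$ is bounded on each $B_n$ and every bounded subset of $E$ lies in some $B_n$.
\end{lemma}

\begin{proof}
Let $\MM$ be a countable $cs^*$-network at $0$ in $E_w$ with $\{0\}\in\MM$, and let $\BB$ consist of the finite unions of the sets $kM$, where $k\in\NN$, $M\in\MM$. Given $p$, list as $M_1,M_2,\dots$ the members of $\MM$ on which $p$ is bounded (repetitions are allowed), and put $B_n:=\bigcup_{i,k\le n}kM_i$.

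Suppose that a bounded set $S$ lies in no $B_n$, and pick $s_n\in S\setminus B_n$. Then $s_n/n\to0$. Lemma \ref{lBaire}, applied to the members of $\MM$ containing $s_n/n$ for infinitely many $n$, shows that one of these members is some $M_i$. For a suitable $n\ge i$ we get $s_n\in nM_i\subset B_n$, a contradiction.
\end{proof}

\begin{proposition}\label{pSuff}
Let $X$ be a countable $\aleph_0$-space and let $E$ be an lcs. If $E_w$ is an $\aleph_0$-space (is an $\aleph$-space, has countable $cs^*$-character), then $C_c(X,E)_w$ has the same property.
\end{proposition}

\begin{proof}
In all three cases $E_w$ has countable $cs^*$-character, so we may take $\BB$ from Lemma \ref{lBounded}. Let $\DD$ be a countable $k$-network in $X$ closed under finite unions and finite intersections. For $D\in\DD$, $B\in\BB$, a finite set $F\subset X$ and sets $P_x\subset E$, $x\in F$, put
\[
[D,B,(P_x)_{x\in F}]:=\{f\in C(X,E):f(D)\subset B,\ f(x)\in P_x\text{ for }x\in F\}.
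\]

{\bf Claim.} {\it Let $C\subset C_c(X,E)$ be bounded, $f_0\in C$, and let $W$ be a weak neighborhood of $f_0$. Then there are $D\in\DD$, $B\in\BB$, a finite $F\subset X$ and a weakly open neighborhood $V$ of $0$ in $E$ such that $f(D)\subset B$ for all $f\in C$, and $[D,B,(f_0(x)+V)_{x\in F}]\subset W$.}

We may assume that $W=\{f:|\Lambda_j(f-f_0)|<1,\ j\le s\}$, where the $\Lambda_j$ are continuous functionals. Choose a nonempty compact $K\subset X$ and a continuous seminorm $p$ on $E$ such that $|\Lambda_j(f)|\le\sup_{x\in K}p(f(x))$ for all $j$ and $f$. By the Hahn--Banach theorem and Fact \ref{f1}(iv), applied to the completion of $(E/\ker p,p)$, there are $\phi_{j,x}\in E'$ and $c_{j,x}\geq0$ with
\[
\Lambda_j(f)=\sum_{x\in K}\phi_{j,x}(f(x)),\qquad|\phi_{j,x}|\le c_{j,x}\,p,\qquad\sum_{x\in K}c_{j,x}<\infty.
\]
Take the sets $B_n$ given by Lemma \ref{lBounded} for $p$. Take also $D_1\supset D_2\supset\dots\supset K$ in $\DD$ such that every neighborhood of $K$ contains some $D_n$.

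There is $n$ such that $f(D_n)\subset B_n$ for all $f\in C$. Otherwise pick $f_n\in C$ and $x_n\in D_n$ with $f_n(x_n)\notin B_n$. The set $K\cup\{x_n:n\in\NN\}$ is compact and $C$ is bounded, so $\{f_n(x_n):n\in\NN\}$ is bounded in $E$. Then it lies in some $B_n$, which is false.

Fix such an $n$, and put $D:=D_n$, $B:=B_n$ and $c:=\sup p(B)$. Choose a nonempty finite $F\subset K$ with $2c\sum_{x\in K\setminus F}c_{j,x}<1/2$ for all $j$, and let
\[
V:=\Bigl\{e\in E:|\phi_{j,x}(e)|<\frac1{2|F|}\text{ for }j\le s,\ x\in F\Bigr\}.
\]
If $f\in[D,B,(f_0(x)+V)_{x\in F}]$, then $p(f(x)-f_0(x))\le2c$ on $K$. Splitting the series for $\Lambda_j(f-f_0)$ into the parts over $F$ and $K\setminus F$, we get $|\Lambda_j(f-f_0)|<1$. The Claim is proved.

Let $\MM$ be a countable $cs^*$-network at $0$ in $E_w$. Given a weakly null sequence $(f_n)$ in $C_c(X,E)$ and a weak neighborhood $W$ of $0$, apply the Claim to $C=\{0\}\cup\{f_n:n\in\NN\}$ and $f_0=0$. The evaluations $f\mapsto f(x)$ are continuous for the weak topologies. Passing to subsequences $|F|$ times, we find $M_x\in\MM$ with $0\in M_x\subset V$, $x\in F$, such that $[D,B,(M_x)_{x\in F}]$ contains $f_n$ for infinitely many $n$. This set contains $0$ and lies in $W$. There are countably many sets of this form, so $C_c(X,E)_w$ has countable $cs^*$-character.

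Now let $\PP=\bigcup_k\PP_k$ be a $k$-network in $E_w$, where the families $\PP_k$ are locally finite and increasing. Let $\Nn$ consist of all sets $[D,B,(P_x)_{x\in F}]$ with $P_x\in\PP$. For fixed $D,B,F$ and $k$, those with all $P_x\in\PP_k$ form a weakly locally finite family, by the continuity of the evaluations. So $\Nn$ is $\sigma$-locally finite, and it is countable if $\PP$ is countable.

To see that $\Nn$ is a $k$-network, let $C$ be a weakly compact subset of a weakly open set $W$. Then $C$ is bounded. For $f_0\in C$ take $D,B,F,V$ from the Claim and a weakly closed weak neighborhood $V'\subset V$ of $0$. The set
\[
C':=\{f\in C:f(x)\in f_0(x)+V'\text{ for }x\in F\}
\]
is a compact neighborhood of $f_0$ in the space $C$ with the weak topology. For $x\in F$, the weakly compact set $\{f(x):f\in C'\}$ is covered by finitely many members of $\PP$ lying in $f_0(x)+V$. Hence $C'$ is covered by finitely many members of $\Nn$ lying in $W$. As finitely many such sets $C'$ cover $C$, we are done.
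\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii) implies (iii), (iv) and (v), as noted in Section \ref{sDef}. A $\sigma$-compact-finite family is point-countable, so each of (iii)--(v) implies that $X$ is countable by Theorem \ref{tCount}. Then $X$ is an $\aleph_0$-space by Proposition \ref{pSemiNet} or \ref{pNet}. Finally, (vi)$\Rightarrow$(i) is Proposition \ref{pSuff} for $E=\RR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tVector}]
Sufficiency is Proposition \ref{pSuff}. Conversely, both $E$ and $C_c(X)$ are isomorphic to linear subspaces of $C_c(X,E)$. The weak topology of a linear subspace is induced by that of the whole space, and the three properties are hereditary. It remains to apply Theorem \ref{tMain}.
\end{proof}

In the setting of \cite[Theorem 1.1]{GKKM} the space $X$ is hemicompact. In this case one more condition can be added.

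\begin{corollary}
Let $X$ be hemicompact or first countable. Then each of the conditions {\rm (i)--(v)} of Theorem \ref{tMain}, as well as the existence of a point-countable $k$-network in $C_c(X)_w$, is equivalent to the countability of $X$.
\end{corollary}

\begin{proof}
A countable first countable space has a countable base. In a countable hemicompact space, countable bases of the members of a fundamental sequence of compact sets together form a $k$-network. Now use Theorems \ref{tMain} and \ref{tCount}.
\end{proof}

Since $C_p(X)$ is metrizable for countable $X$, Theorem \ref{tCount} also gives

\begin{corollary}
The space $C_p(X)$ is $k$-semistratifiable if and only if it has a point-countable $k$-network if and only if $X$ is countable.
\end{corollary}

By \cite[Theorem 1.2]{GKKM}, $\ell_1(\Gamma)$ is a weakly $\aleph$-space exactly when $|\Gamma|\le\mathfrak c$. So Theorem \ref{tVector} yields

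\begin{corollary}
For nonempty $X$ and $\Gamma$, the space $C_c(X,\ell_1(\Gamma))$ is a weakly $\aleph$-space if and only if $X$ is a countable $\aleph_0$-space and $|\Gamma|\le\mathfrak c$.
\end{corollary}

\section{One example}

Here we prove Theorem \ref{tExample}. We use the classical $\lambda$-set given by an $\omega_1$-chain in $\NN^\NN$. The way of producing convergent sequences in Step 2 is close to Sakai's use of $\lambda$-sets in \cite{Sak2}.

Choose $Y=\{y_\xi:\xi<\omega_1\}\subset\NN^\NN$ such that, for $\xi<\eta$, we have $y_\xi(n)<y_\eta(n)$ for almost all $n$. Put $Y_\alpha:=\{y_\xi:\xi<\alpha\}$ for $\alpha<\omega_1$. Then
\[
Y\setminus Y_\alpha=\{y\in Y:y(n)\ge y_\alpha(n)\text{ for almost all }n\}
\]
is an $F_\sigma$-subset of $Y$. Let $X$ be a countable algebra of clopen subsets of $Y$ which is a base of $Y$. Identifying sets with their characteristic functions, we regard $X$ as a subspace of $\{0,1\}^Y$. Thus the sets
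\[
[a,F]:=\{b\in X:b\cap F=a\cap F\},\qquad a\in X,\ F\subset Y\text{ finite},
\]
form a base of the countable Tychonoff space $X$.

\begin{proof}[Proof of Theorem \ref{tExample}]
{\it Step 1. The space $X$ is not an $\aleph_0$-space.}

Suppose that $\PP$ is a countable $k$-network in $X$. For $P\in\PP$ put $D(P):=Y\setminus\bigcup_{a\in P}a$. Let $\DD$ consist of $Y$ and the finite intersections of these sets. As $Y$ is uncountable, some $y\in Y$ lies in no finite member of $\DD$. Choose $D_1\supset D_2\supset\dots$ in $\DD$, all containing $y$, such that each member of $\DD$ containing $y$ contains some $D_n$, and pick distinct $z_n\in D_n$. After passing to a subsequence, there are pairwise disjoint $a_n\in X$ with $z_n\in a_n$. Then $a_n\to\emptyset$ in $X$. So some $P\in\PP$ contained in $\{a\in X:y\notin a\}$ contains infinitely many $a_n$. Since $y\in D(P)$, we have $z_n\in D(P)$ for all large $n$. This contradicts $z_n\in a_n\in P$.

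\smallskip
For $\alpha<\omega_1$ let $\DD_\alpha$ be the countable family of finite unions of sets $[a,F]$ with $F\subset Y_\alpha$, and let $\tau_\alpha$ be the topology on $X$ with base $\DD_\alpha$. Since $X$ is countable, for each $f\in C(X)$ we can fix $\alpha(f)<\omega_1$ such that $f$ is $\tau_{\alpha(f)}$-continuous.

{\it Step 2. Let $(f_n)$ be a weakly convergent sequence of $\tau_\alpha$-continuous functions in $C_c(X)$. Then each $a\in X$ has a neighborhood $[a,F]$, with $F\subset Y_\alpha$, on which $(f_n)$ is uniformly bounded.}

Write $Y_\alpha$ as an increasing union of finite sets $F_k$, and $Y\setminus Y_\alpha$ as an increasing union of closed subsets $C_k$ of $Y$. If the assertion fails at $a$, there are $n_k\in\NN$ and $b_k\in[a,F_k]$ with $|f_{n_k}(b_k)|>k$. By $\tau_\alpha$-continuity there is a finite set $F'_k$ such that $F_k\subset F'_k\subset Y_\alpha$ and $|f_{n_k}|>k$ on $[b_k,F'_k]$. Choose $e_k\in X$ with $F'_k\subset e_k\subset Y\setminus C_k$, and put
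\[
c_k:=(b_k\cap e_k)\cup(a\setminus e_k)\in X.
\]
Then $c_k\in[b_k,F'_k]$, and $c_k$ agrees with $a$ on $F_k\cup C_k$. Hence $c_k\to a$ in $X$ and $|f_{n_k}(c_k)|>k$. So $(f_n)$ is not uniformly bounded on the compact set $\{a\}\cup\{c_k:k\in\NN\}$, contrary to Fact \ref{f1}(ii).

\smallskip
Let $\Nn$ consist of all sets
\begin{equation}\label{eN}
\{f\in C(X):D\in\DD_{\alpha(f)},\ |f|\le m\text{ on }D,\ f(a)\in I_a\text{ for }a\in G\},
\end{equation}
where $D\in\bigcup_\alpha\DD_\alpha$, $m\in\NN$, $G\subset X$ is finite, and the $I_a$ are open intervals with rational endpoints. The condition $D\in\DD_{\alpha(f)}$ makes $\Nn$ point-countable.

{\it Step 3. The family $\Nn$ is a $wcs^*$-network at each point of $C_c(X)_w$.}

Let $f_n\to f$ weakly, and let $W$ be a weak neighborhood of $f$. Take $\nu$ as in Fact \ref{f1}(i) and let $K$ be its support. Passing to a subsequence, we may assume that the ordinals $\alpha(f_n)$ are nondecreasing; let $\alpha$ be their supremum. By Step 2 and the compactness of $K$ there are $D\in\DD_\alpha$ and $m\in\NN$ such that $K\subset D$ and $|f_n|\le m$ on $D$ for all $n$. Then $|f|\le m$ on $D$ as well. The set $D$ is defined by finitely many points of $Y_\alpha$, so $D\in\DD_{\alpha(f_n)}$ for all large $n$.

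Choose a finite $G\subset K$ with $2m\,\nu(K\setminus G)<1/2$, and for $a\in G$ choose a rational open interval $I_a\ni f(a)$ of length less than $1/(2\nu(K)+1)$. Every $h$ in the corresponding set \eqref{eN} satisfies $\int|h-f|\,d\nu<1$. So this set lies in $W$, and it contains $f_n$ for all large $n$.

{\it Step 4. The family $\Nn$ is a $k$-network.}

We use the usual argument for point-countable families. Let $C$ be a weakly compact subset of a weakly open set $W$. Then $C$ is metrizable in the weak topology, because it injects continuously into $\RR^X$. For $f\in C$ list as $N_1(f),N_2(f),\dots$ all members of $\Nn$ which contain $f$ and lie in $W$; there is at least one, by Step 3. If no finite number of these sets covers $C$, we can choose inductively
\[
f_n\in C\setminus\bigcup_{i,j<n}N_i(f_j).
\]
Then each member of $\Nn$ lying in $W$ contains only finitely many $f_n$. This contradicts Step 3, applied to a convergent subsequence of $(f_n)$.
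\end{proof}

\end{document}
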